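\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ham}{ham}
\DeclareMathOperator{\haf}{haf}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Residues of Hamilton cycle and perfect matching counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $0<p<1$. We prove that the number of Hamilton cycles in the random digraph $D(n,p)$ is equidistributed modulo every integer $m$, and that the number of perfect matchings in the random graph $G(n,p)$, for even $n$, is equidistributed modulo every odd $m$. The error is exponentially small in $n$ and does not depend on $m$. In particular, neither count takes any single value with more than exponentially small probability.
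\end{abstract}

\maketitle

\section{Introduction}

The permanent has two well-known relatives, the \emph{Hamilton cycle polynomial} and the \emph{hafnian}. For an $n\times n$ matrix $A=(a_{i,j})$ they are
\[
\ham(A)=\sum_{\substack{\pi\in S_n\\ \pi\text{ an $n$-cycle}}}\ \prod_{i=1}^n a_{i,\pi(i)}
\qquad\text{and}\qquad
\haf(A)=\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}a_{i,j}.
\]
In the second formula $n$ is even, $A$ is symmetric, and $\mathcal M$ ranges over the partitions of $\{1,\dots,n\}$ into pairs. On adjacency matrices, these polynomials count the Hamilton cycles of a digraph and the perfect matchings of a graph.

Let $G(n,p)$ and $D(n,p)$ be the random graph and the random digraph in which each possible edge is present independently with probability $p$. The typical size and the fluctuations of such counts have long been understood (see Janson~\cite{Jan}). This information is far too coarse to say anything about their residues, and the residues need not be uniform. Indeed, modulo $2$ the hafnian is the Pfaffian, so the classical count of nonsingular alternating matrices gives the following.

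\begin{fact}\label{fact:parity}
As $n\to\infty$ through even integers, the probability that $G(n,1/2)$ has an odd number of perfect matchings tends to $\prod_{i\ge1}(1-2^{1-2i})\approx0.42$.
\end{fact}

This bias comes from linear algebra. It is natural to ask whether there is any other.

\begin{question}\label{q:main}
Is the number of Hamilton cycles in $D(n,p)$ asymptotically uniform modulo every $m$? Is the number of perfect matchings in $G(n,p)$ asymptotically uniform modulo every odd $m$?
\end{question}

We do not know a printed source for Question~\ref{q:main} in this form, but two of its analogues have been studied. First, Kolaitis and Kopparty~\cite{KK} proved that the number of copies of a \emph{fixed} connected graph with at least one edge is equidistributed modulo a fixed prime (see also \cite{DKR}). Their method relies on the count being a polynomial of bounded degree.

Second, there is the conjecture that the permanent of a uniformly random matrix over a finite field of odd characteristic is asymptotically uniform (see \cite{GGK}). Hunter, Kwan and Sauermann~\cite{HKS} proved that the permanent is asymptotically more uniform than the determinant, and over prime fields they allowed general entry distributions. Sun, Yang and Zeng~\cite{SYZ} then proved the conjecture, for uniform entries, with error $O((\log n)/n)$. For Hamilton cycles we are not aware of a previous result for any modulus, including $m=2$.

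We answer both parts of Question~\ref{q:main}, with one error term for all moduli.

\begin{theorem}\label{thm:main}
For every $0<p<1$ there is $c>0$ such that the following holds for all sufficiently large $n$. Let $X$ be the number of Hamilton cycles in $D(n,p)$. Then for all integers $m\ge1$ and $z$,
\begin{equation}\label{eq:main}
\left|\Pr[X\equiv z \bmod m]-\frac1m\right|\le \exp(-cn).
\end{equation}
If $n$ is even and $m$ is odd, the same bound holds when $X$ is the number of perfect matchings in $G(n,p)$.
\end{theorem}

So $X\bmod m$ is close to uniform in total variation even for $m$ as large as $\exp(cn/2)$. The error term is best possible up to the value of $c$, since $\Pr[X=0]\ge(1-p)^{n-1}$ and $m$ may be arbitrarily large. By Fact~\ref{fact:parity}, the statement for matchings cannot be extended to any even $m$.

\subsection{General distributions}
Our proof uses very little about the entries. For distinct integers $\xi_0,\xi_1$, say that an integer-valued random variable is \emph{$(\eta,\xi_0,\xi_1)$-spread} if it takes each of the values $\xi_0$ and $\xi_1$ with probability at least $\eta$.

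\begin{theorem}\label{thm:general}
For every $0<\eta\le1/2$ there are $c>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $\xi_0\neq\xi_1$ be integers, and let $\Delta=\xi_1-\xi_0$. Then \eqref{eq:main} holds for every $z$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X=\ham(A)$, where $A$ is an $n\times n$ matrix with independent $(\eta,\xi_0,\xi_1)$-spread entries, and $m$ is coprime to $\Delta$.
\item[(b)] $X=\haf(A)$, where $n$ is even, $A$ is a symmetric $n\times n$ matrix with independent $(\eta,\xi_0,\xi_1)$-spread entries above the diagonal, and $m$ is coprime to $2\Delta$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the case of $0/1$ entries (diagonal entries play no role). Letting $m$ tend to infinity through the primes gives an anticoncentration bound.

\begin{corollary}\label{cor:anti}
In both cases of Theorem~\ref{thm:general}, we have $\Pr[X=z]\le\exp(-cn)$ for every integer $z$.
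\end{corollary}

\begin{remark}
Exponential anticoncentration for the permanent is due to Hunter, Kwan and Sauermann~\cite{HKS25}, who asked for an extension to symmetric matrices. Corollary~\ref{cor:anti} gives such an extension for the hafnian. It does \emph{not} settle their problem for the permanent of a symmetric matrix (see \cite{KS} for a polynomial bound), and our method does not handle Hamilton cycles in undirected graphs either. Those two polynomials are quadratic in the edges at a vertex, whereas we need linearity in each row.
\end{remark}

\subsection{Overview of the paper and proofs}
The argument of \cite{HKS} has two ingredients. The first is that a nonzero minor with $r$ rows still missing extends through the next row except with probability exponentially small in $r$, a strategy going back to Tao and Vu~\cite{TV}. The second is that two rows of a permanent enter symmetrically, which produces a factor of $2$ where the determinant has a cancellation. In \cite{HKS} the second ingredient is used once, on the last two rows. Our plan is to use it linearly many times, and to find a substitute for it for Hamilton cycles.

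In Section~\ref{sec:lazy} we bound the characteristic functions of $\per$ and $\ham$ for entries with nonnegative Fourier transform. For such entries, erasing part of a row can only increase the characteristic function. By revealing a few entries at a time and erasing the unwanted ones, we can plant any prescribed band matrix of linear size, at exponentially small cost. We choose this matrix so that the polynomial becomes a sum of linearly many smaller polynomials, with coefficients under our control. The smaller polynomials are supported on sliding windows. Each of them may degenerate with constant probability. However, at any moment of the exposure different windows are missing different numbers of rows, so the first ingredient shows that many of them are unlikely to degenerate at once.

In Section~\ref{sec:general} we pass to general entries, and from the permanent to the hafnian.

Several further tools are borrowed. Comparison with a lazy distribution is a device used by Kahn, Koml\'os and Szemer\'edi~\cite{KKS}. Discarding the lower-order terms of a multiaffine polynomial is standard in the study of analytic rank (see Lovett~\cite{Lov}), and replacing random rows by fixed sparse rows is central to \cite{HKS25}. Our band matrices are in the tradition of Valiant's reduction~\cite{Val} and of the textbook reduction from satisfiability to Hamiltonicity~\cite{Sip}.

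\section{Proof for lazy entries}\label{sec:lazy}

Write $e(t)=\exp(2\pi it)$, and let $\|t\|$ be the distance from $t\in\R$ to the nearest integer. Throughout this section, $\nu$ is a distribution on $\{-2,-1,0,1,2\}$ that gives each value probability at least $\kappa>0$, and whose Fourier transform $\hat\nu(t)=\sum_x\nu(x)e(tx)$ is real and nonnegative. We always take $n$ large in terms of $\kappa$. The letter $c$ denotes a positive constant depending only on $\kappa$, which may change from line to line.

Let $B$ be an $n\times n$ matrix with independent $\nu$-distributed entries, and let $P$ be either $\per$ or $\ham$. Thus $P(B)=\sum_\pi w(\pi)\prod_ib_{i,\pi(i)}$, where $w$ is either identically $1$ or the indicator that a permutation consists of a single cycle. Put
\[
s=\lfloor n/100\rfloor,\qquad
\lambda=\begin{cases}4^s&\text{if }P=\per,\\ 1&\text{if }P=\ham.\end{cases}
\]

\begin{theorem}\label{thm:lazy}
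If $\theta\in\R$ satisfies $\|\lambda\theta\|\ge2^{-n/3}$, then $|\E\, e(\theta P(B))|\le\exp(-cn)$.
\end{theorem}

We start with the erasing inequality.

\begin{lemma}\label{lem:erase}
Let $C$ be a random $n\times n$ matrix with independent entries, some of which may be constant. Choose a row or column, and a set $S$ of positions in it whose entries are $\nu$-distributed. Obtain $C'$ by setting the other entries of this row or column to zero. Then $\E\,e(\theta P(C'))$ is real, and
\[
|\E\,e(\theta P(C))|\le\E\,e(\theta P(C')).
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the entries of the chosen row or column, and condition on all other entries. Then $P(C)=\sum_jP_jx_j$ for some constants $P_j$, and
\[
\Big|\prod_j\E\,e(\theta P_jx_j)\Big|\le\prod_{j\in S}\hat\nu(\theta P_j).
\]
The right-hand side is the conditional expectation of $e(\theta P(C'))$.
\end{proof}

Next we describe the matrices that we will reach by erasing.

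\begin{definition}\label{def:gadget}
Let $k\le12s$ be such that $n-k-s$ is even. A \emph{gadget} of size $k$ is a matrix $M\in\{-1,0,1\}^{k\times k}$ whose $(u,v)$-entry is zero unless $1\le|u-v|\le9$, together with distinct column indices $\alpha_1,\dots,\alpha_{2s}$ and distinct row indices $\omega_1,\dots,\omega_{2s}$, called its \emph{ports}.

Put $\ell=(n-k-s)/2$, so that $\ell\ge n/3$. Let $K=\{1,\dots,k\}$ and $L=\{k+1,\dots,k+\ell\}$, and let $D$ be the set of the remaining $\ell+s$ indices in $\{1,\dots,n\}$. Let $B_M$ be the random $n\times n$ matrix that equals $M$ on $K\times K$, has independent $\nu$-distributed entries on
\[
D\times(L\cup\{\alpha_1,\dots,\alpha_{2s}\})\qquad\text{and}\qquad(L\cup\{\omega_1,\dots,\omega_{2s}\})\times D,
\]
and is zero elsewhere.
\end{definition}

\begin{lemma}\label{lem:plant}
For every gadget $M$ and every $\theta\in\R$, the number $\E\,e(\theta P(B_M))$ is real, and
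\[
|\E\,e(\theta P(B))|\le\E\,e(\theta P(B_M))+\exp(-cn).
\]
\end{lemma}

The proof of Lemma~\ref{lem:plant} is in Section~\ref{sec:plant}. To say what our gadgets compute, we need names for the random entries of $B_M$.

\begin{definition}\label{def:windows}
Define $x^j,z^j\in\Z^D$ for $1\le j\le\ell+2s$ as follows. For $j\le\ell$, let $x^j$ and $z^j$ be the restrictions to $D$ of column $k+j$ and row $k+j$ of $B_M$. For $j\le2s$, let $x^{\ell+j}$ and $z^{\ell+j}$ be the restrictions to $D$ of column $\alpha_j$ and row $\omega_j$. For $0\le t\le s$, the $t$-th \emph{window} is
\[
W_t=\{1,\dots,\ell\}\cup\{\ell+t+1,\dots,\ell+t+s\}.
\]
Note that $|W_t|=|D|$. Summing over all pairs of bijections $\sigma,\tau\colon W_t\to D$, let
\[
G_t=\sum_{\sigma,\tau}w(\tau\sigma^{-1})\prod_{j\in W_t}x^j_{\sigma(j)}z^j_{\tau(j)}.
\]
\end{definition}

\begin{lemma}\label{lem:gadget}
There are gadgets $M(y)$ for $y\in\{0,1\}^{s-1}$, all with the same size and ports, such that
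\[
P(B_{M(y)})=\lambda\Big(H+\sum_{t=1}^{s-1}y_tG_t\Big).
\]
Here $H$ is a polynomial in the vectors $x^j,z^j$ that does not depend on $y$.
\end{lemma}

We construct these gadgets in Section~\ref{sec:gadget}. This is the only step that would fail for the determinant. The last ingredient, proved in Section~\ref{sec:growth}, says that many windows make a visible contribution.

\begin{lemma}\label{lem:windows}
Let $\phi\in\R$ satisfy $\|\phi\|\ge2^{-\ell}$. With probability at least $1-\exp(-cn)$, there are at least $cn$ indices $t\in\{1,\dots,s-1\}$ with $\|\phi G_t\|\ge1/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
Apply Lemma~\ref{lem:plant} to each gadget $M(y)$ from Lemma~\ref{lem:gadget}, and average over $y$. Writing $\phi=\lambda\theta$, we get
\[
|\E\,e(\theta P(B))|\le\exp(-cn)+\E\bigg[e(\phi H)\prod_{t=1}^{s-1}\frac{1+e(\phi G_t)}2\bigg]
\le\exp(-cn)+\E\prod_{t=1}^{s-1}|\cos(\pi\phi G_t)|.
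\]
Each $t$ with $\|\phi G_t\|\ge1/4$ contributes a factor of at most $2^{-1/2}$. Since $\|\phi\|\ge2^{-n/3}\ge2^{-\ell}$, Lemma~\ref{lem:windows} shows that the last expectation is exponentially small.
\end{proof}

\subsection{Planting a band matrix}\label{sec:plant}
We fix the indices of the gadget one at a time. At each step there are linearly many independent candidates for the next index.

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
Write $\beta(C)=|\E\,e(\theta P(C))|$. All congruences in this proof are modulo $10$. For $0\le i\le k$, define a random matrix $B_i$ by prescribing the following entries, where $u,v\in K\cup L$.
\begin{itemize}
\item If $u,v\le i$, the $(u,v)$-entry is that of $M$.
\item If $u\le i<v$, and $v\equiv j$ for some $j$ with $u\le j\le i$, the $(u,v)$-entry and the $(v,u)$-entry are zero.
\item If $u,v>i$ and $u\equiv v$, the $(u,v)$-entry is zero.
\end{itemize}
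All other entries are independent and $\nu$-distributed. Applying Lemma~\ref{lem:erase} to each row gives $\beta(B)\le\beta(B_0)$. We claim that, for $1\le i\le k$,
\begin{equation}\label{eq:plant-step}
\beta(B_{i-1})\le\beta(B_i)+(1-\kappa^{18})^{\lfloor\ell/10\rfloor}.
\end{equation}

Let $U=\{u\ge1:i-9\le u<i\}$ and $V=\{v\in K\cup L:v\ge i,\ v\equiv i\}$, so $|V|\ge\lfloor\ell/10\rfloor$. The entries of $B_{i-1}$ in $U\times V$ and $V\times U$ are $\nu$-distributed. The entries between $V$ and any index $u\le i-10$ are zero, and so are those in $V\times V$.

Reveal the entries in $U\times V$ and $V\times U$. Call $v\in V$ \emph{suitable} if, for every $u\in U$, the entries at $(u,v)$ and $(v,u)$ equal the entries of $M$ at $(u,i)$ and $(i,u)$. Different $v$ are suitable independently, each with probability at least $\kappa^{18}$. So the last term in \eqref{eq:plant-step} bounds the probability that no $v$ is suitable.

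Now condition on an outcome of the revealed entries for which some $v$ is suitable. Exchange the labels $v$ and $i$, in both the rows and the columns. This preserves $P$, and it preserves the distribution of the unrevealed entries. The leading $i\times i$ submatrix now agrees with $M$, because $M$ vanishes on the diagonal and at distance more than $9$ from it. Apply Lemma~\ref{lem:erase} to the row and the column of each index in $V\setminus\{i\}$, keeping exactly the entries that are still random. This sets their revealed entries to zero, and the resulting matrix has the distribution of $B_i$. So the conditional expectation of $e(\theta P(B_{i-1}))$ has absolute value at most $\beta(B_i)$, which proves \eqref{eq:plant-step}.

Summing over $i$ gives $\beta(B)\le\beta(B_k)+\exp(-cn)$. The matrix $B_k$ equals $M$ on $K\times K$, and all its entries with an index in $D$ are $\nu$-distributed. Applying Lemma~\ref{lem:erase} to the rows and columns indexed by $L\cup D$ therefore gives $\beta(B_k)\le\E\,e(\theta P(B_M))$.
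\end{proof}

\subsection{Gadgets that select a window}\label{sec:gadget}
In both constructions, the $i$-th piece of the gadget chooses between the ports $(\alpha_i,\omega_i)$ and $(\alpha_{s+i},\omega_{s+i})$. Consecutive pieces are linked so that the second choice is made exactly on an initial segment $\{1,\dots,t\}$. The ports in use are then those numbered $t+1,\dots,t+s$.

\begin{proof}[Proof of Lemma~\ref{lem:gadget} for $P=\per$]
We name the columns of a matrix by commuting variables whose squares are zero, and view each row as a linear form. The coefficient of a monomial in the product of the rows is then the permanent of the submatrix on the corresponding columns.

Let $N$ be the $2s\times(3s+1)$ matrix with columns $u_1,\dots,u_s$, $v_1,\dots,v_s$, $f_0,\dots,f_s$ and rows
\[
r_i^{\pm}=(u_i+f_i)\pm(v_i+f_{i-1})\qquad(1\le i\le s).
\]
Since the variables commute, $r_i^+r_i^-=(u_i+f_i)^2-(v_i+f_{i-1})^2=2(u_if_i-v_if_{i-1})$. In the product over $i$, the term $u_if_i$ cannot be followed by $v_{i+1}f_i$, so
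\begin{equation}\label{eq:chain}
\prod_{i=1}^sr_i^+r_i^-=2^s\sum_{t=0}^s(-1)^t\,v_1\cdots v_t\,u_{t+1}\cdots u_s\prod_{j\ne t}f_j.
\end{equation}
Use bars for the names of the rows and columns of the transpose $N^T$, and let
\[
M(y)=\begin{pmatrix}N&0\\ Y&N^T\end{pmatrix},
\]
where $Y$ has entry $y_t$ at $(\bar f_t,f_t)$ for $1\le t\le s-1$ and is zero elsewhere. The ports are $\alpha_i=v_i$, $\alpha_{s+i}=u_i$, $\omega_i=\bar v_i$ and $\omega_{s+i}=\bar u_i$.

List the row $\bar f_0$ and the column $f_0$ first. Then, for $i=1,\dots,s$, list the rows $r_i^+,r_i^-,\bar u_i,\bar v_i,\bar f_i$ and the columns $\bar r_i^+,\bar r_i^-,u_i,f_i,v_i$, in these orders. Then the diagonal is zero, and every nonzero entry is within distance $9$ of it. The size is $5s+1$. If this has the wrong parity, we append the permutation matrix of a $3$-cycle as a diagonal block, which contributes a factor of $1$.

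Now expand $\per(B_{M(y)})$ along the rows of $N$ and the columns of $N^T$, which have no other nonzero entries. By \eqref{eq:chain}, the result is a sum over pairs $(t,t')$ with coefficient $4^s(-1)^{t+t'}$. In the $(t,t')$-term, the columns of $N$ that remain are $f_t$ and $\alpha_{t+1},\dots,\alpha_{t+s}$. The rows of $N^T$ that remain are $\bar f_{t'}$ and $\omega_{t'+1},\dots,\omega_{t'+s}$. The column $f_t$ can now only be matched to the row $\bar f_t$. This forces $t'=t$ and $1\le t\le s-1$, and contributes $y_t$. The remaining ports, and the rows and columns of $L$, must be matched with $D$, and this contributes $G_t$. So the lemma holds with $H=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget} for $P=\ham$]
We describe $M(y)$ as a weighted digraph, in which all weights are $1$ unless stated otherwise. For $1\le i\le s$, take a path $Q_i$ on vertices $(i,1),\dots,(i,9)$, with edges in both directions between consecutive vertices. We call the direction from $(i,1)$ to $(i,9)$ \emph{forward}. The ports are
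\[
\alpha_i=\omega_{s+i}=(i,9),\qquad\omega_i=\alpha_{s+i}=(i,1).
\]
For $1\le i\le s-1$, we link $Q_i$ to $Q_{i+1}$ using two new vertices $f=f_i$ and $g=g_i$. Writing $u=(i,6)$, $v=(i,7)$, $u'=(i+1,4)$ and $v'=(i+1,3)$, we add the edges
\[
u\to f,\quad u'\to f,\quad f\to g,\quad g\to v,\quad g\to v',\quad u'\to g,
\]
and an edge $f\to v$ of weight $y_i$. In the order $Q_1,f_1,g_1,Q_2,\dots$, adjacent vertices are within distance $9$, and there are no loops. The size is $11s-2$. If this has the wrong parity, we lengthen $Q_1$ by inserting a vertex between $(1,1)$ and $(1,2)$, which does not affect the argument below.

Consider a Hamilton cycle in the digraph of $B_{M(y)}$. The vertices $(i,2),(i,5),(i,8)$ have only two neighbours each, so the cycle joins each of them to both. Hence, in a given link, each of $u,v,u',v'$ has exactly one further cycle edge, and that edge stays within $\{u,v,u',v',f,g\}$.

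Suppose the cycle uses $f\to g$. Then it enters $f$ from $u$ or $u'$, and leaves $g$ for $v$ or $v'$. The other two of these four vertices must be joined to each other, so they are $\{u,v\}$ or $\{u',v'\}$. If instead the cycle does not use $f\to g$, then it uses $f\to v$ and $u'\to g$, and therefore also $u\to f$ and $g\to v'$. So there are three possibilities:
\begin{enumerate}
\item[(i)] the cycle contains $u\to f\to g\to v$ and joins $u',v'$ directly, with weight $1$;
\item[(ii)] it contains $u'\to f\to g\to v'$ and joins $u,v$ directly, with weight $1$;
\item[(iii)] it contains $u\to f\to v$ and $u'\to g\to v'$, with weight $y_i$.
\end{enumerate}
In particular, the cycle traverses every $Q_i$ from end to end, apart from these detours. Option (i) is available exactly when $Q_i$ is traversed forward, option (ii) exactly when $Q_{i+1}$ is traversed backward, and option (iii) exactly when both hold.

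Given the directions, the total weight of the $i$-th link is therefore $1$ if $Q_i$ and $Q_{i+1}$ have the same direction. It is $2+y_i$ if $Q_i$ is forward and $Q_{i+1}$ is backward, and it is $0$ in the remaining case. So the only contributing patterns have $Q_1,\dots,Q_t$ forward and $Q_{t+1},\dots,Q_s$ backward, for some $0\le t\le s$. In such a pattern, $K$ is covered by paths from $\alpha_j$ to $\omega_j$ for $t<j\le t+s$.

Regard each of these paths, and each vertex of $L$, as a single unit, so that the units are indexed by $W_t$. The cycle alternates between units and vertices of $D$. Let $\sigma(j)$ and $\tau(j)$ be the vertices just before and just after unit $j$. Any two bijections $\sigma,\tau\colon W_t\to D$ give a cycle cover, and this is a Hamilton cycle exactly when $\tau\sigma^{-1}$ is a single cycle. Thus
\[
\ham(B_{M(y)})=G_0+G_s+\sum_{t=1}^{s-1}(2+y_t)G_t.\qedhere
\]
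\end{proof}

\subsection{Growing many windows at once}\label{sec:growth}
In this subsection we prove Lemma~\ref{lem:windows}. We first need a notion of minor that covers both choices of $P$.

\begin{definition}
A \emph{matching} is a set $F\subseteq D\times D$ of pairs with distinct first coordinates and distinct second coordinates. For $J\subseteq\{1,\dots,\ell+2s\}$ and a matching $F$ of size $|D|-|J|$, let
\[
G(J;F)=\sum_{\sigma,\tau}w(\pi)\prod_{j\in J}x^j_{\sigma(j)}z^j_{\tau(j)}.
\]
The sum is over all injections $\sigma,\tau\colon J\to D$ for which $F\cup\{(\sigma(j),\tau(j)):j\in J\}$ is the graph of a permutation $\pi$ of $D$. Let $h(J)=\max_F\|\phi\,G(J;F)\|$.
\end{definition}

Thus $h(\emptyset)=\|\phi\|$ and $h(W_t)=\|\phi G_t\|$. For $j\notin J$ we have the expansion
\begin{equation}\label{eq:expansion}
G(J\cup\{j\};F)=\sum_{(a,b)}x^j_az^j_b\,G(J;F\cup\{(a,b)\}),
\end{equation}
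where $(a,b)$ ranges over the pairs that extend $F$ to a larger matching. The source of growth is the following elementary fact.

\begin{fact}\label{fact:doubling}
For any $\mu,\gamma\in\R$, there is $x\in\{-2,\dots,2\}$ with $\|\mu x+\gamma\|\ge\min(2\|\mu\|,1/4)$.
\end{fact}

\begin{proof}
Let $\delta=\min(2\|\mu\|,1/4)$, and suppose that each $\mu x+\gamma$ is congruent modulo $1$ to some $a_x\in(-\delta,\delta)$. The second differences $a_{x+1}-2a_x+a_{x-1}$ are integers of absolute value less than $1$, so they vanish. Hence $\|\mu\|\le|a_1-a_0|=|a_2-a_{-2}|/4<\delta/2$, a contradiction.
\end{proof}

The next lemma is our version of the one-row step of \cite{HKS}, with distance from the integers in place of nonvanishing. We expose a row and a column together, as in \cite{KS}. Put $\rho=1-\kappa^2$.

\begin{lemma}\label{lem:step}
Let $j\notin J$ and $r=|D|-|J|\ge1$. Given any outcome of the vectors other than $x^j$ and $z^j$, we have
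\[
h(J\cup\{j\})\ge\min(2h(J),1/4)
\]
with conditional probability at least $1-\rho^r$.
\end{lemma}

\begin{proof}
Let $F=\{(a_1,b_1),\dots,(a_r,b_r)\}$ attain $h(J)$. Put $\mu=\phi\,G(J;F)$ and $\delta=\min(2\|\mu\|,1/4)$. Condition further on all entries of $x^j$ and $z^j$ other than $x^j_{a_i}$ and $z^j_{b_i}$ for $1\le i\le r$. By \eqref{eq:expansion}, for each $i$ there are constants $\gamma_i,\gamma_i',\gamma_i''$ such that
\[
\phi\,G\big(J\cup\{j\};F\setminus\{(a_i,b_i)\}\big)=(\mu z^j_{b_i}+\gamma_i)\,x^j_{a_i}+\gamma_i'z^j_{b_i}+\gamma_i''.
\]
In particular these $r$ random variables are independent. By Fact~\ref{fact:doubling}, some value of $z^j_{b_i}$ gives $\|\mu z^j_{b_i}+\gamma_i\|\ge\delta$. For this value, Fact~\ref{fact:doubling} provides a value of $x^j_{a_i}$ that puts the whole expression at distance at least $\delta$ from $\Z$. This pair of values has probability at least $\kappa^2$, so all $r$ trials fail with probability at most $\rho^r$.
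\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:windows}]
We expose the pairs $(x^j,z^j)$ in order. In the first $\ell$ steps, Lemma~\ref{lem:step} applies with $r=\ell+s,\dots,s+1$. As $\|\phi\|\ge2^{-\ell}$, we get $h(\{1,\dots,\ell\})\ge1/4$ except with probability at most $\rho^s/(1-\rho)$. Condition on such an outcome of the first $\ell$ pairs.

At \emph{time} $j\in\{1,\dots,2s\}$ we expose $(x^{\ell+j},z^{\ell+j})$. Consider $t\in\{1,\dots,s-1\}$. Window $t$ gains an index at each time $j$ with $t<j\le t+s$, and its \emph{level} at that time is $t+s-j+1$. Say that it \emph{dies} at the first such time $j$, if any, for which
\[
h(W_t\cap\{1,\dots,\ell+j\})<1/4.
\]
If it never dies, we say that it \emph{survives}; in this case $\|\phi G_t\|\ge1/4$. By Lemma~\ref{lem:step}, given the past, a window at level $r$ dies with probability at most $\rho^r$.

We first control deaths at high levels. Let $R$ be a large integer depending on $\kappa$, and let $Z_j$ be the number of windows that die at time $j$ at a level greater than $R$. At any given time, the levels of different windows are distinct. So if $Z_j\ge i\ge1$, then some window dies at time $j$ at level at least $R+i$. Given the past, this has probability at most $\rho^{R+i}/(1-\rho)$. With $\Gamma=\rho^{-1/2}>1$, it follows that
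\[
\E\big[\Gamma^{Z_j}\bigm|\text{the past}\big]\le1+\frac{\rho^R}{1-\rho}\sum_{i\ge1}\rho^{i/2}\le\Gamma^{1/8},
\]
provided that $R$ is large enough. Multiplying over $j$ and using Markov's inequality,
\begin{equation}\label{eq:high-levels}
\Pr[Z_1+\dots+Z_{2s}\ge s/2]\le\Gamma^{s/4-s/2}=\Gamma^{-s/4}.
\end{equation}
Call a window \emph{promising} if it does not die at a level greater than $R$. Outside the event in \eqref{eq:high-levels}, at least $s/2-1$ windows are promising.

It remains to pass through the last $R$ levels. Whether window $t$ is promising is determined by time $t+s-R$. Given the history up to that time, a promising window survives with probability at least $q=(1-\rho)^R$. So the variable
\[
T_t=\mathbf 1[t\text{ survives}]-q\,\mathbf 1[t\text{ is promising}]\in[-1,1]
\]
is determined by time $t+s$, and has nonnegative conditional expectation given the history up to time $t+s-R$. Along each residue class of $t$ modulo $R$, the partial sums of the $T_t$ therefore form a submartingale. By the Azuma--Hoeffding inequality, the sum over a given class is less than $-qs/(8R)$ with probability at most $\exp(-q^2s/(128R^2))$.

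A union bound over the $R$ classes shows that, except with probability $\exp(-cn)$, the number of surviving windows is at least $q(s/2-1)-qs/8\ge qs/4$.
\end{proof}

\section{Proof for general distributions}\label{sec:general}

Fix $\eta,\xi_0,\xi_1,\Delta$ as in Theorem~\ref{thm:general}. Let $\nu$ be the distribution of the sum of two independent variables, each equal to $1$ with probability $\eta^2/4$, to $-1$ with probability $\eta^2/4$, and to $0$ otherwise. Then
\[
\hat\nu(t)=\Big(1-\frac{\eta^2}2(1-\cos2\pi t)\Big)^2,
\]
and $\nu$ satisfies the assumptions of Section~\ref{sec:lazy} with $\kappa=\eta^4/16$. We keep the notation $B$, $P$ and $\lambda$ of that section.

Say that a real polynomial $\Phi$ in the entries of an $n\times n$ matrix has \emph{leading part} $P$ if it has degree at most $1$ in the entries of each row, and its homogeneous part of degree $n$ is $P$.

\begin{lemma}\label{lem:compare}
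Let $A$ be an $n\times n$ matrix with independent $(\eta,\xi_0,\xi_1)$-spread entries, and let $\Phi$ have leading part $P$. Then for every $\theta\in\R$,
\[
|\E\,e(\theta\,\Phi(A))|\le\E\,e(\Delta^n\theta P(B)).
\]
\end{lemma}

\begin{proof}
If $\xi$ is an entry of $A$ and $\xi'$ is an independent copy of it, then
\[
|\E\,e(t\xi)|^2=\E\cos\big(2\pi t(\xi-\xi')\big)\le1-2\eta^2(1-\cos2\pi\Delta t).
\]
Hence $|\E\,e(t\xi)|\le1-\eta^2(1-\cos2\pi\Delta t)\le\hat\nu(\Delta t)$.

Take $B$ independent of $A$. Let $A_i$ be obtained from $A$ by replacing its first $i$ rows with those of $B$. Let $\Phi_i$ be the sum of the terms of $\Phi$ that contain an entry from each of the first $i$ rows. Condition on all rows of $A_{i-1}$ except the $i$-th. Then there are constants $f_0,\dots,f_n$ with
\[
\Phi_{i-1}(A_{i-1})=f_0+\sum_{j=1}^nf_ja_{i,j}\qquad\text{and}\qquad\Phi_i(A_i)=\sum_{j=1}^nf_jb_{i,j}.
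\]
Applying the inequality above to each $a_{i,j}$ and averaging gives, for every $t\in\R$,
\[
|\E\,e(t\,\Phi_{i-1}(A_{i-1}))|\le\E\prod_{j=1}^n\hat\nu(\Delta tf_j)=\E\,e(\Delta t\,\Phi_i(A_i)).
\]
Since $\Phi_0(A_0)=\Phi(A)$ and $\Phi_n(A_n)=P(B)$, the lemma follows by iteration.
\end{proof}

\begin{corollary}\label{cor:leading}
In the setting of Lemma~\ref{lem:compare}, suppose that $\Phi$ has integer coefficients, that $m$ is coprime to $\lambda\Delta$, and that $n$ is large in terms of $\eta$. Then $X=\Phi(A)$ satisfies \eqref{eq:main}, with $c$ depending only on $\eta$.
\end{corollary}

\begin{proof}
By Fourier inversion and Lemma~\ref{lem:compare},
\[
\left|\Pr[X\equiv z\bmod m]-\frac1m\right|\le\frac1m\sum_{a=1}^{m-1}|\E\,e(aX/m)|\le\frac1m\sum_{a=1}^{m-1}\E\,e\big(\Delta^naP(B)/m\big).
\]
Multiplication by $\lambda\Delta^n$ permutes the nonzero residues modulo $m$. So at most $2m\cdot2^{-n/3}$ values of $a$ in this sum satisfy $\|\lambda\Delta^na/m\|<2^{-n/3}$. We bound those terms by $1$, and all other terms by Theorem~\ref{thm:lazy}.
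\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (a) is Corollary~\ref{cor:leading} with $\Phi=P=\ham$, for which $\lambda=1$.

For part (b), split the indices into two halves, and condition on the entries of $A$ with both indices in the same half. The remaining randomness is an $(n/2)\times(n/2)$ block $A'$ with independent entries, and $\haf(A)$ is an integer polynomial in $A'$. A perfect matching uses at most one entry from each row of $A'$. It uses one from every row exactly when it matches the first half to the second. So this polynomial has leading part $\per$. Here $\lambda$ is a power of $2$, so $m$ is coprime to $\lambda\Delta$. We may therefore apply Corollary~\ref{cor:leading} with $n/2$ in place of $n$, and average over the conditioned entries.
\end{proof}

\end{document}
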